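\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\gs}{\mathcal{G}}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hf}{\frac12}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fn}[1]{[\![#1]\!]}
\newcommand{\on}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle#1\rangle}
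\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{The wave equation on singular space-times\\ with controlled Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the wave equation is locally uniquely solvable in Colombeau's algebra whenever the metric is H\"older continuous with exponent $\alpha>3/5$ and the Ricci tensor of its mollification is $O(\eps^{-\beta})$ for some $\beta<1$. The second fundamental form of the time slices may grow like a power of $1/\eps$. In particular, the result holds for every vacuum metric of class $W^{1,p}$, $p>10$.
\end{abstract}

\section{Introduction}

Clarke~\cite{Clarke} proposed that a point at which the metric is irregular should count as a singularity only if it obstructs the evolution of test fields. For rough metrics this idea needs a setting in which the wave equation makes sense, and Colombeau's algebra $\gs$ of generalised functions provides one. A space-time on which the Cauchy problem is uniquely solvable in $\gs$ is called $\gs$-hyperbolic. Vickers and Wilson~\cite{VW} established this property for cones. Grant, Mayerhofer and Steinbauer~\cite[Theorem 3.1]{GMS} proved it locally for bounded generalised metrics $(g_\eps)_\eps$. Their decisive hypothesis, Condition~(B), is that the covariant derivative of the normal to a space-like foliation is $O(1)$. They remark that $O(\log(1/\eps))$ suffices, and that this seems to be the limit of their framework.

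The theorem has since been made global~\cite{HKS}, extended to tensor fields~\cite{Hanel}, and supplemented by results obtained through first order systems~\cite{HHSS,GO}. These works also impose at most logarithmic growth, possibly after integration in time, on the first derivatives that enter Gronwall's lemma. Classical theory meets the same barrier. It reaches log-Lipschitz and Zygmund coefficients~\cite{CL,CDFM}, and there are counterexamples in every H\"older class~\cite{CDS}. Particular well-posed examples far below this regularity, with coefficients depending on time only, are constructed in~\cite{GG}.

A bound on the second fundamental form is not something that the matter content of a space-time supplies. Einstein's equations control the Ricci tensor. In this paper we prove that, for metrics of class $C^\alpha$ with $\alpha>3/5$, \emph{Condition~(B) can be replaced by a weak bound on the Ricci tensor alone}. The quantity in (B) may then grow almost like $\eps^{-2/5}$ on every open set. We assume no gauge condition, no symmetry and no further bound on the Weyl tensor. The growth exponent allowed for the Ricci tensor is optimal, apart from the endpoint.

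That Einstein's equations improve the behaviour of waves is known from the work of Klainerman and Rodnianski~\cite{KR} and from the bounded $L^2$ curvature theorem~\cite{KRS}; see also~\cite{ST}. These results concern metrics with at least two derivatives in $L^2$, whereas ours need not have one. The cancellation we use is a null structure, familiar in physics as the absence of collinear divergences in gravity~\cite{Weinberg}. We exploit it by a normal form in the sense of Shatah~\cite{Shatah}, organised along a path of metrics as in Moser's deformation argument~\cite{Moser}. The closest method known to us is that of Ai, Ifrim and Tataru~\cite{AIT}, who use normal forms to prove energy estimates for time-like minimal surfaces in terms of half a derivative of the metric. In our problem the normal form has a discontinuous symbol. It has to be cut off at small angles, and this produces the exponent $3/5$.

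Section~\ref{prereq} introduces the class of metrics and Section~\ref{mainresult} states the results. The operator classes of Section~\ref{classes} are used to construct the normal form in Section~\ref{normal} and to derive the energy estimate in Section~\ref{energy}. Section~\ref{aux} connects this estimate with our hypotheses, and Section~\ref{proofs} completes the proofs.

\section{Prerequisites}\label{prereq}

All statements are local. We work on an open set $U\subset\R^4$ with coordinates $z=(t,x)$, put $\Sigma=U\cap\{t=0\}$ and write $D=-i\pa$.

\subsection{Generalised functions and metrics}

A net $(u_\eps)_{\eps\in(0,1]}$ in $C^\infty(U)$ is \emph{moderate} if each derivative is, on each compact set, $O(\eps^{-N})$ for some $N$. It is \emph{negligible} if each derivative is locally $O(\eps^N)$ for every $N$. The special Colombeau algebra $\gs(U)$ is the quotient of the first space by the second. A generalised Lorentzian metric is represented by a moderate net $g_\eps$ of smooth Lorentzian metrics with moderate inverses. A continuous metric $g$ is \emph{embedded} by setting, locally and after a cut-off, $g_\eps=g*\rho_\eps$. Here $\rho_\eps=\eps^{-4}\rho(\cdot/\eps)$, and $\rho$ is a real Schwartz function of integral one. See~\cite{GKOS} for details.

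\subsection{The Einstein tensor in divergence form}

For a Lorentzian metric $g$ put
\[
\gd^{ab}=|\det g|^{1/2}g^{ab},\qquad P=\pa_a\gd^{ab}\pa_b=|\det g|^{1/2}\Box,\qquad
\Theta^{ab}(g)=\pa_c\pa_d(\gd^{ab}\gd^{cd}-\gd^{ac}\gd^{bd}).
\]
The identity of Landau and Lifshitz~\cite[\S96]{LL} states that
\begin{equation}\label{LL}
\Theta^{ab}(g)=2|\det g|\,\bigl(\Ric^{ab}-\tfrac12g^{ab}\tr_g\Ric\bigr)+N^{ab}(g)(\pa g,\pa g),
\end{equation}
where $N^{ab}(g)$ is a quadratic form depending smoothly on $g$. Thus $\Theta$ is the total energy-momentum of matter and gravitation. It is a well-defined distribution for every continuous metric.

The letters $\la,\mu,\mu'$ denote numbers in $\{1,2,4,\dots\}$. We fix a radial Littlewood--Paley decomposition $1=\sum_\mu\Delta_\mu$ on $\R^4$, with partial sums $\Delta_{\le\mu}$. The space $C_*^{-\beta}$ has the norm $\sup_\mu\mu^{-\beta}\|\Delta_\mu f\|_\infty$. By Bernstein's inequality, $L^q\subset C_*^{-4/q}$.

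\subsection{A class of metrics}

We consider generalised metrics with a representative that satisfies, uniformly for small $\eps$, the following conditions.
\begin{enumerate}
\item[(H)] On every compact set, $g_\eps$ and $g_\eps^{-1}$ are bounded in $C^\alpha$, and $g_\eps^{-1}(dt,dt)$ is bounded above by a negative constant.
\item[(E)] For every $\chi\in C_c^\infty(U)$, the net $\chi\Theta(g_\eps)$ is bounded in $C_*^{-\beta}$.
\end{enumerate}
Condition (H) implies (E) with $\beta=2-\alpha$. We shall need $\beta<1$. For embedded metrics this is a condition on the generalised Ricci tensor, by the next lemma, which is proved in Section~\ref{aux}.

\begin{lemma}\label{embed}
Let $g$ be a Lorentzian metric of class $C^\alpha$, $1/2<\alpha<1$, with $dt$ time-like, and let $2-2\alpha\le\beta<1$. Its embedding satisfies (H), and the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta(g)$ is locally in $C_*^{-\beta}$;
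\item[(ii)] $\Ric(g_\eps)=O(\eps^{-\beta})$ on compact sets;
\item[(iii)] $(g_\eps)_\eps$ satisfies (E).
\end{enumerate}
\end{lemma}

\begin{examples}
Let $g\in W^{1,p}_{\rm loc}$, $10<p<\infty$, have distributional Ricci tensor in $L^q_{\rm loc}$, $q>4$. Then $g\in C^\alpha$ with $\alpha=1-4/p>3/5$. Identity~\eqref{LL} persists by approximation in $W^{1,p}$ and gives $\Theta(g)\in L^q_{\rm loc}+L^{p/2}_{\rm loc}$. Hence (i) holds for some $\beta<1$. In the same way, (E) holds for any net satisfying (H) that is locally bounded in $W^{1,p}$ and has Ricci tensors locally bounded in $L^q$.

For an explicit example consider the colliding waves
\[
g=-dt^2+dx_1^2+e^{2\psi}dx_2^2+e^{-2\psi}dx_3^2,\qquad \psi=\psi_1(t-x_1)+\psi_2(t+x_1),
\]
with arbitrary profiles $\psi_1,\psi_2\in C^\alpha(\R)$, $3/5<\alpha<1$. The non-zero components of $\Theta$ are $(\pa_1^2-\pa_t^2)e^{\mp2\psi}$. In null coordinates each is a tensor product of two distributions of class $C_*^{\alpha-1}$, so (i) holds with $\beta=2-2\alpha$. The second fundamental form of the slices is $\pa_t\psi*\rho_\eps$, up to bounded terms and invertible bounded factors. For Weierstrass profiles it is not $o(\eps^{\alpha-1})$ on any open set. Thus (B) and its logarithmic version fail everywhere.
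\end{examples}

\section{The main result}\label{mainresult}

Let $n$ be the generalised future unit normal to the level sets of $t$. We study the problem
\begin{equation}\label{ivp}
\Box u=f,\qquad u|_\Sigma=u_0,\qquad n(u)|_\Sigma=u_1.
\end{equation}

\begin{theorem}[Existence and uniqueness without Condition (B)]\label{main}
Suppose that a generalised metric satisfies (H) with $\alpha>3/5$ and (E) with $\beta<1$. Then every point of $\Sigma$ has an open neighbourhood $V$ such that, for all $f\in\gs(V)$ and $u_0,u_1\in\gs(V\cap\Sigma)$, problem~\eqref{ivp} has exactly one solution in $\gs(V)$.
\end{theorem}

Lemma~\ref{embed} and the first example give the following consequence.

\begin{corollary}
The conclusion of Theorem~\ref{main} holds for the embedding of a Lorentzian metric $g$, with $dt$ time-like, in either of these cases:
\begin{enumerate}
\item $g\in C^\alpha$ with $\alpha>3/5$, and $\Ric(g_\eps)=O(\eps^{-\beta})$ locally, with $\beta<1$;
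\item $g\in W^{1,p}_{\rm loc}$ with $p>10$, and $\Ric(g)\in L^q_{\rm loc}$ with $q>4$.
\end{enumerate}
\end{corollary}

\begin{proposition}[Optimality of the curvature exponent]\label{sharp}
For all $\alpha<1$ and $\beta>1$ there is a generalised metric satisfying (H), (E) and $\Ric(g_\eps)=O(\eps^{-\beta})$ for which the conclusion of Theorem~\ref{main} fails at the origin.
\end{proposition}

To prove the theorem we build up the metric one dyadic frequency $\la$ at a time. A piece of amplitude $\delta=\la^{-\alpha}$ contributes $\la\delta$ to the usual energy inequality, and these contributions are not summable. Using (E), we remove the piece by a change of the unknown. Interactions at angles below a threshold $\theta$ are left over and contribute $\la\delta\theta^2$. The variation of the background contributes $\la\delta^2/\theta$, and the curvature contributes $\la^{\beta-1}$. For $\theta=\delta^{1/3}$ all three are summable when $\alpha>3/5$ and $\beta<1$.

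\section{Operator classes}\label{classes}

We may assume that $3/5<\alpha<1$ and $2-2\alpha\le\beta<1$. Fix $\sigma$ with
\begin{equation}\label{sigma}
0<4\sigma<\min\{\tfrac1{10},\ \tfrac53\alpha-1,\ 1-\beta\},
\end{equation}
an integer $k\ge0$ and a dyadic number $\Lambda$. For $\la\le\Lambda$ we abbreviate
\[
\delta=\la^{-\alpha},\qquad\theta=\delta^{1/3},\qquad\ell=\la^{4\sigma},\qquad w=\jb{D/\Lambda}^k,\qquad w_\mu=\jb{\mu/\Lambda}^k.
\]
Implied constants may depend on $k$, but never on the frequency parameters or on the small parameter $\kappa$ introduced below. We write $f=O_\la(c)$ if $|\pa^jf|\lesssim c\la^{|j|}$ for each multi-index $j$. Every estimate will use only finitely many of these bounds. An unlabelled operator norm refers to $L^2(\R^4)$. The expressions $[D,T]$ and $[z,T]$ stand for the families of commutators with $D_a$ and $z^a$.

\begin{definition}
A \emph{factor of order $r$} is either multiplication by $f(z)$, where $\|\pa^jf\|\le\la^{|j|}$, or a Fourier multiplier $F(D)$, where $\|\pa^jF\|\le\nu^{-|j|}$, in both cases for $|j|\le r$. The values of $f$ and $F$ may be operators between Hilbert spaces. For an operator $Y$ on $L^2(\R^4)$ we write $Y\in c\K(\la,\nu)$ if, for every $r$, it is an integral of products of boundedly many factors of order $r$, against a measure of total mass $\lesssim_r c$.
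\end{definition}

Put $q(\mu,\mu')=\max(\mu/\mu',\mu'/\mu)$. The next lemma is an elementary version of the operator Bernstein inequality; cf.~\cite{AP}.

\begin{lemma}\label{comm}
Let $Y\in c\K(\la,\nu)$ and let $T$ be a bounded operator.
\begin{enumerate}
\item $\|[Y,T]\|\lesssim c\,(\la\|[z,T]\|+\nu^{-1}\|[D,T]\|)$.
\item $[D,Y]\in c\la\K(\la,\nu)$ and $[z,Y]\in c\nu^{-1}\K(\la,\nu)$. If $\phi$ is a bounded scalar function with $\pa\phi=O_\la(c')$, then $[\phi,Y]\in cc'\nu^{-1}\K(\la,\nu)$.
\item If $q(\mu,\mu')\ge16$, then $\|\Delta_\mu T\Delta_{\mu'}\|\lesssim(\mu+\mu')^{-1}\|\Delta_\mu[D,T]\Delta_{\mu'}\|$. In particular $\|\Delta_\mu Y\Delta_{\mu'}\|\lesssim_N c\la^N(\mu+\mu')^{-N}$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(D)$ be a factor, let $\chi\in C_c^\infty(\R^4)$ equal one near $0$, and put $u=(\zeta-\zeta')/\nu$. Then
\[
F(\zeta)-F(\zeta')=\sum_au_a\bigl\{F_a(\zeta,u)+m_a(u)(F(\zeta)-F(\zeta'))\bigr\},
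\]
where $F_a(\zeta,u)=\chi(u)\int_0^1\nu(\pa_aF)(\zeta-s\nu u)\,ds$ and $m_a(u)=u_a(1-\chi(u))/|u|^2$. Write $F_a$ and $m_a$ as Fourier integrals in $u$. The transform $\check m_a$ is integrable, since $m_a$ is a symbol of order $-1$. Multiplying the Fourier kernel of an operator by $e^{iy\cdot u}$ conjugates it by a translation. Therefore
\begin{equation}\label{commid}
[F(D),T]=\nu^{-1}\sum_a\int\bigl\{F_{a,y}(D)T_{a,y}+\check m_a(y)[F(D),T_{a,y}]\bigr\}\,dy.
\end{equation}
Here $T_{a,y}$ is a translate of $[D_a,T]$, and $\jb y^5F_{a,y}(D)$ is a bounded multiple of a factor of order $r-6$. Hence $\|[F(D),T]\|\lesssim\nu^{-1}\|[D,T]\|$. Exchanging $z$ and $D$ gives $\|[f,T]\|\lesssim\la\|[z,T]\|$, and Leibniz' rule proves (1).

The first two claims in (2) follow by differentiating the factors, and the third from~\eqref{commid} with $T=\phi$. For (3), choose $F$ smooth on the scale $\mu+\mu'$, equal to one on the spectral support of $\Delta_\mu$ and to zero on that of $\Delta_{\mu'}$. The operator $\Delta_\mu T\Delta_{\mu'}$ then equals its commutator with $F(D)$. The last claim follows by iteration.
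\end{proof}

We call $\Delta_\mu T\Delta_{\mu'}$ a \emph{block} of $T$. For real $a,b$ define
\begin{align*}
\fn T_{a,b}&=\sup_{\mu,\mu'}\ \mu^{-a}\mu'^{-b}q(\mu,\mu')^{\sigma}\,(w_\mu w_{\mu'})^{-1}\|\Delta_\mu T\Delta_{\mu'}\|,\\
\on Y_{a,b}&=\sup_{\mu,\mu'}\ \mu^{-a}\mu'^{-b}q(\mu,\mu')^{3\sigma}\,q(w_\mu,w_{\mu'})\|\Delta_\mu Y\Delta_{\mu'}\|,
\end{align*}
and put $\|u\|_s=\|wu\|_{H^s(\R^4)}$. Schur's test gives
\begin{equation}\label{schur}
|\jb{Tu,u'}|\lesssim\fn T_{a,b}\|u\|_b\|u'\|_a.
\end{equation}
Since $\sum_{\mu''}q(\mu,\mu'')^{-2\sigma}q(\mu'',\mu')^{-\sigma}\lesssim q(\mu,\mu')^{-\sigma}$, we also have
\begin{equation}\label{compose}
\fn{YT}_{a,b}\lesssim\on Y_{a,c}\fn T_{-c,b},\qquad \fn{TY}_{a,b}\lesssim\fn T_{a,-c}\on Y_{c,b}.
\end{equation}
This remains true with $2\sigma$ in place of $3\sigma$ in the definition of $\on\cdot$.

\begin{definition}
We write $Y\in c\Y_{a,b}$, at frequency $\la$, if $Y=Y^0+\sum_{\mu\ge\la}Y_\mu$ with
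\[
\on{Y^0}_{a,b}\lesssim c\la,\qquad Y_\mu\in c\mu^{a+b+1}\K(\la,\theta\mu),
\]
and the Fourier kernel of $Y_\mu$ is supported where $|\zeta|\sim|\zeta'|\sim\mu$.
\end{definition}

To verify membership we distinguish three kinds of blocks. The \emph{diagonal} blocks, $\mu\sim\mu'\gg\la$, make up the $Y_\mu$. For the \emph{low} blocks, $\mu,\mu'\lesssim\la$, only a norm bound is needed. On these $w_\mu\sim w_{\mu'}\sim1$, and $q^{3\sigma}$ times any power of $\log2\la$ is $O(\ell)$. The remaining blocks will always gain arbitrary powers of $\la/(\mu+\mu')$ by Lemma~\ref{comm}(3). As $\la\le\Lambda$, they then satisfy the same bound in $\on\cdot_{a,b}$ as the low blocks, and we put them in $Y^0$.

For an operator $M$ set
\begin{align*}
A_\la(M)={}&\fn M_{-\hf,\hf}+\fn M_{\hf,-\hf}+(\theta\la)^{-1}\fn{[D,M]}_{-\hf,\hf}+\la^{-1}\fn{[D,M]}_{\hf,-\hf}\\
&+\fn{[z,M]}_{-\hf,-\hf}+\la^{-1}\fn{M+M^*}_{-\hf,-\hf}.
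\end{align*}
Only first commutators of $M$ occur here. This is why the later iteration over frequencies loses no regularity.

\begin{lemma}\label{key}
Let $a,b\in\{\pm\hf\}$, $Y\in c\Y_{a,b}$ and $M_1,M_2\in\{M,-M^*\}$. Then
\[
\fn{M_1Y-YM_2}_{a,b}\lesssim c\la A_\la(M).
\]
\end{lemma}

\begin{proof}
Normalise $A_\la(M)=1$. The part $Y^0$ is covered by~\eqref{compose}. Let $\Pi_\mu$ be a real annular frequency cut-off, equal to one on a sufficiently large fixed enlargement of the annulus carrying $Y_\mu$. With $M^\mu=\Pi_\mu M\Pi_\mu$ we have
\[
M_1Y_\mu-Y_\mu M_2=(M_1^\mu Y_\mu-Y_\mu M_2^\mu)+(1-\Pi_\mu)M_1Y_\mu-Y_\mu M_2(1-\Pi_\mu)
\]
and
\[
\|[z,M^\mu]\|\lesssim w_\mu^2/\mu,\qquad\|[D,M^\mu]\|\lesssim\theta\la w_\mu^2,\qquad\|M^\mu+M^{\mu*}\|\lesssim\la w_\mu^2/\mu.
\]
By Lemma~\ref{comm}(1), the first term has norm $\lesssim c\la\mu^{a+b}w_\mu^2$. It is supported at frequencies $\sim\mu$. For the second term, Lemma~\ref{comm}(3) and $\fn{[D,M_1]}_{a,-a}\le\la$ give
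\[
\|\Delta_{\mu_1}(1-\Pi_\mu)M_1Y_\mu\|\lesssim\frac\la\mu\,\mu_1^a\mu^{-a}q(\mu_1,\mu)^{-\sigma}w_{\mu_1}w_\mu\cdot c\mu^{a+b+1}.
\]
This is the required bound, and the third term is symmetric. Each block receives contributions from boundedly many $\mu$.
\end{proof}

\section{A normal form}\label{normal}

Let $\mk=\operatorname{diag}(-1,1,1,1)$. For a matrix $\gd$ near $\mk$, a covector $\eta=(\eta_0,\bar\eta)$, a vector $v$ and a symmetric contravariant tensor $G$, put
\[
Q(\eta)=\gd(\eta,\eta),\quad\eta^\sharp=\gd\eta,\quad Lv=\eta^\sharp\otimes v+v\otimes\eta^\sharp-\eta(v)\gd,\quad R(\gd,\eta)G=Q(\eta)G-L(G\eta).
\]
Then $-R$ is the principal symbol of the linearisation of $\Theta$ with respect to $\gd$. Since $(Lv)\eta=Q(\eta)v$, we have $RL=0$. In expressions such as $R(\gd,D)$ the variable coefficients stand on the left. Let $\widetilde\Delta_\la=\widetilde\chi(D/\la)$, where $\widetilde\chi$ is a radial annular cut-off with $\widetilde\Delta_\la\Delta_\la=\Delta_\la$ for $\la>1$.

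\begin{definition}\label{adm}
Let $\gd_*$ and $G_\la$, $1\le\la\le\Lambda$, be smooth real symmetric matrix functions on $\R^4$. Consider the path obtained by running successively through the \emph{stages}
\[
\gd=\gd_*+\sum_{\la'<\la}G_{\la'}+sG_\la,\qquad0\le s\le1.
\]
It is \emph{$\kappa$-admissible}, where $0<\kappa\le1$, if $|\gd-\mk|\le c_0$ throughout, $\pa\gd_*=O_1(\kappa)$, and at stage $\la$
\begin{equation}\label{admeq}
G_\la=O_\la(\kappa\delta),\qquad(1-\widetilde\Delta_\la)G_\la=O_\la(\kappa\la^{\beta-2}),\qquad R(\gd,D)G_\la=O_\la(\kappa\la^\beta).
\end{equation}
Here $c_0$ is a small absolute constant.
\end{definition}

At stage $\la$ we have $\pa\gd=O_\la(\la\delta)$. A dot denotes differentiation along the path, so that $\dot P=\pa_aG_\la^{ab}\pa_b$.

\begin{proposition}[Normal form]\label{nf}
At stage $\la$ of a $\kappa$-admissible path there is a first order operator $X$, continuous in $s$, such that
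\begin{equation}\label{E}
E:=\dot P+X^*P+PX\in\kappa\ell(\delta^{5/3}+\la^{\beta-2})\Y_{\hf,\hf}.
\end{equation}
Moreover,
\begin{gather}
X,\ \la^{-1}[D,X]\in\kappa\ell\delta\la^{-1}\Y_{-\hf,\hf}\ \cap\ \kappa\ell\delta\la^{-1/2}\Y_{\hf,-\hf},\label{X1}\\
[z,X]\in\kappa\ell\delta(\theta\la)^{-1}\Y_{-\hf,-\hf},\qquad X+X^*\in\kappa\ell\delta\,\Y_{-\hf,-\hf}.\label{X2}
\end{gather}
If $\varpi=\jb D^rw^{\pm1}$ and $|r|\le\hf+2\sigma$, then
\begin{equation}\label{X3}
\|\varpi X\varpi^{-1}+(\varpi X\varpi^{-1})^*\|\lesssim\kappa\ell\delta\la^{1/2}.
\end{equation}
For any other real $r$ this norm is bounded by a constant depending on $\la$.
\end{proposition}

We need two lemmas. The first reduces $G_\la$ to a transverse wave by an infinitesimal change of coordinates.

\begin{lemma}\label{gauge}
There are a real vector field $v=O_\la(\kappa\delta/\la)$ and a real symmetric tensor $H=O_\la(\kappa\delta)$ with the following properties. The spectrum of $H$ lies in $\{|\eta|\sim|\bar\eta|\sim\la\}$,
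\[
H^{0a}=0,\qquad\pa_aH^{ab}=0,\qquad\gd^{ab}\pa_a\pa_bH=O_\la(\kappa\la^\beta),
\]
and $X'=v^a\pa_a$ satisfies $\dot P+X'^*P+PX'=\pa_a(H+W)^{ab}\pa_b$ with $W=O_\la(\kappa\la^{\beta-2})$.
\end{lemma}

\begin{proof}
We first argue with symbols. For expressions linear in $G$, let $\equiv$ denote equality modulo linear functions of $RG$ whose coefficients are smooth in $(\gd,\eta)$ and homogeneous in $\eta$. Where $Q(\eta)\neq0$ we have $G\equiv L(G\eta/Q(\eta))$.

Near the light cone, $\eta^{\sharp0}\ne0$ and $\bar\eta\ne0$. Trace reversal $J\mapsto\widehat J=J-\hf\gd\tr J$ is invertible, and it takes $\eta^\sharp\otimes v+v\otimes\eta^\sharp$ to $Lv$. The map $v\mapsto\eta^{\sharp0}v+v^0\eta^\sharp$ is also invertible. We can therefore write $G=Lv+\widehat J$ with $J^{0a}=0$. Put $d=\widehat J\eta$. Then $RG$ is the trace reverse of
\[
Q(\eta)J-\eta^\sharp\otimes d-d\otimes\eta^\sharp.
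\]
The $0a$ components give $d\equiv0$, and hence $Q(\eta)J\equiv0$. From $d^0=-\hf\eta^{\sharp0}\tr J$ we obtain $\tr J\equiv0$, and then $J\eta\equiv0$. Thus $\widehat J\equiv\pi J\pi$, where $\pi$ is the Euclidean projection onto the spatial vectors orthogonal to $\bar\eta$.

An even conic partition of unity, independent of $\gd$, now gives symbols $\mathsf v(\gd,\eta)$, odd of degree $-1$, and $\mathsf J(\gd,\eta)$, even of degree $0$ and supported where $|\bar\eta|\sim|\eta|$, such that
\begin{equation}\label{gaugesym}
G\equiv L(\mathsf vG)+\pi(\mathsf JG)\pi,\qquad Q(\eta)\mathsf JG\equiv0.
\end{equation}
Set $v=i\mathsf v(\gd,D)\widetilde\Delta_\la G_\la$. Obtain $H$ from $\mathsf J(\gd,D)\widetilde\Delta_\la G_\la$ by applying the Fourier multiplier $J\mapsto\chi(\eta/\la)\pi J\pi$. Here $\chi$ is even, is supported where $|\eta|\sim|\bar\eta|\sim1$, and equals one on the support of $\widetilde\chi\mathsf J$.

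Integration by parts gives
\[
X'^*P+PX'=\pa_a\bigl(\gd^{ac}\pa_cv^b+\gd^{bc}\pa_cv^a-\pa_c(v^c\gd^{ab})\bigr)\pa_b.
\]
The principal part of the bracket, as an operator on $\widetilde\Delta_\la G_\la$, has symbol $-L\mathsf v$. Expand the symbols in Fourier series in the matrix variable $\gd$. Commuting a smooth function of $\gd(z)$ with $\la^{-1}D$, or with a smooth multiplier supported at frequency $\la$, gains a factor $\delta$ in the $O_\la$ bounds. So~\eqref{gaugesym} and~\eqref{admeq} show that both $W$ and $\la^{-2}\gd^{ab}\pa_a\pa_bH$ are $O_\la(\kappa\la^{\beta-2}+\kappa\delta^2)$. Finally, $\delta^2\le\la^{\beta-2}$.
\end{proof}

From now on $\zeta=(\zeta_0,\xi)$ and $\zeta'=(\zeta_0',\xi')$ denote output and input frequencies, and $\eta=\zeta-\zeta'$. The vectors $\xi$ and $\xi'$ have the same Euclidean projection $\xi_\perp$ orthogonal to $\bar\eta$. A \emph{symbol of width $\nu$ and size $c$} is a smooth function $\psi(\eta,y)$, supported where $|\eta|\sim|\bar\eta|\sim\la$ and $|y|\lesssim\nu$, with $|\pa_\eta^i\pa_y^j\psi|\lesssim c\la^{-|i|}\nu^{-|j|}$. Define
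\[
(B_\psi[H]u)^\wedge(\zeta)=(2\pi)^{-4}\int\psi(\eta,\xi_\perp)\widehat H(\eta)\widehat u(\zeta')\,d\zeta',
\]
where hats now denote Fourier transforms. Only the values of $\psi$ at $y\perp\bar\eta$ matter.

\begin{lemma}\label{sector}
Let $\psi$ have width $\nu$ and size one, and let $H=O_\la(1)$. Suppose that $\bar\mu\gtrsim\la$ and $\bar\mu/\la\lesssim\nu\lesssim\bar\mu$. Then
\[
B_\psi[H]\Delta_{\le\bar\mu}\in(\log2\la)^2\K(\la,\nu).
\]
If $\phi$ is bounded and $\pa\phi=O_\la(c)$, then
\[
(\phi B_\psi[H]-B_\psi[\phi H])\Delta_{\le\bar\mu}\in\frac{c\bar\mu}{\la\nu}(\log2\la)^2\K(\la,\nu).
\]
\end{lemma}

\begin{proof}
Decompose the spatial frequencies into dyadic shells $|\xi|\sim\rho$ and $|\xi'|\sim\rho'$, with $\nu\le\rho,\rho'\lesssim\bar\mu$. The smallest shell is replaced by a ball. There are $O((\log2\la)^2)$ pairs. We treat $\rho'\le\rho$; in the other case the roles of $\xi$ and $\xi'$ are exchanged.

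Put $\vartheta=\nu/\rho'$. Partition the directions of $\bar\eta$ into caps with centres $\omega$, whose radius is a small multiple of $\vartheta$. For a given cap, $\eta$ lies in a box with sides $\la,\la,\la\vartheta,\la\vartheta$, and $\xi'$ lies in a box with sides $\rho',\nu,\nu$, up to constant factors. The long spatial sides are parallel to $\omega$. Write $\bar\eta=l\omega+\eta''$ and $\xi'=l'\omega+\xi''$ with $\eta'',\xi''\perp\omega$. Then $\xi_\perp$ is the projection of $\xi''-(l'/l)\eta''$. Hence $\xi_\perp/\nu$, and with it the localised symbol, has bounded derivatives in the coordinates that normalise the two boxes. Also, $\xi$ lies within $O(\rho\vartheta)$ of $\R\omega$.

Expand the localised symbol in a Fourier series on the product of the boxes. This expresses the operator as a rapidly convergent series of terms
\[
\sum_\omega F_\omega(D)\,(K_\omega*H)\,F'_\omega(D)\,\Delta_{\le\bar\mu}.
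\]
The following bounds hold up to powers of the Fourier index. The kernels satisfy $\|K_\omega\|_{L^1}\lesssim1$ and $\||z|K_\omega\|_{L^1}\lesssim(\la\vartheta)^{-1}$. The multipliers $F_\omega$ and $F'_\omega$ are bounded and smooth on the scale $\nu$. They are supported in their shells, within an angle $O(\vartheta)$ of $\pm\omega$, so each family has bounded overlap. (If $\rho'=\nu$ there are only boundedly many caps.)

The row $(F_\omega(D))$, the diagonal matrix $(K_\omega*H)$ and the column $(F'_\omega(D))$ are therefore bounded multiples of factors, with intermediate Hilbert space $\ell^2_\omega$. This proves the first claim. For the second, commute $\phi$ through the row by~\eqref{commid}, at the cost $c/\nu$. Then use $\phi(K_\omega*H)-K_\omega*(\phi H)=O_\la(c/(\la\vartheta))$ and $\vartheta\gtrsim\nu/\bar\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nf}]
Take $X'$, $H$ and $W$ from Lemma~\ref{gauge}. The operator $\pa_aW^{ab}\pa_b$ lies in the class~\eqref{E}. We construct $X''$ to cancel $\pa_aH^{ab}\pa_b$, and put $X=X'+X''$. Powers of $\log2\la$ are suppressed, since $\ell$ absorbs them.

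\step{Step 1: The null structure.}
Write $\gd(\zeta,\zeta')=-\tau(\zeta)\tau(\zeta')+h(\xi,\xi')$, where $\tau(\zeta)=\gd^{0a}\zeta_a/|\gd^{00}|^{1/2}$ and $h$ is positive definite. Put $e(\zeta,\zeta')=\tau(\zeta)\tau(\zeta')+h(\xi,\xi')$. Then
\begin{equation}\label{null}
2|\xi\wedge\xi'|_h^2=-Q(\zeta)e(\zeta',\eta)+Q(\zeta')e(\zeta,\eta)+Q(\eta)e(\zeta,\zeta').
\end{equation}
Indeed, on the right all terms containing $\tau$ cancel because $\tau(\eta)=\tau(\zeta)-\tau(\zeta')$. The others add up to $2h(\xi,\xi)h(\xi',\xi')-2h(\xi,\xi')^2$. On the other hand, $H$ is spatial and divergence free, so $\widehat H(\eta)(\zeta,\zeta')=\widehat H(\eta)(\xi_\perp,\xi_\perp)$. We have
\[
\xi_\perp\otimes\xi_\perp=2|\xi\wedge\xi'|_h^2\,\Omega(\eta,\xi_\perp),\qquad\Omega(\eta,y):=\frac{y\otimes y}{2|\bar\eta\wedge y|_h^2}.
\]
For $y\perp\bar\eta$ the tensor $\Omega$ is $O(\la^{-2})$, and it is singular only at $y=0$. Tensor-valued symbols are always contracted with $H$.

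\step{Step 2: Definition of $X''$.}
Consider the pairs $(\mu,\mu')$ compatible with $|\eta|\sim\la$. They give low or diagonal blocks, and $\mu+\mu'\gtrsim\la$. Let $\bar\mu$ be a large fixed dyadic multiple of $\max(\mu,\mu')$. With $\nu_0=\theta(\mu\mu')^{1/2}$ take a radial partition
\[
1=\varphi_0(y/\nu_0)+\sum_{\nu=2\nu_0,4\nu_0,\dots}\varphi(y/\nu),
\]
where $\varphi_0$ is supported in a ball and $\varphi$ in an annulus. Note that $\nu_0\gtrsim\bar\mu/\la$. Insert this partition, at $y=\xi_\perp$, into the kernel of $\Delta_\mu\pa_aH^{ab}\pa_b\Delta_{\mu'}$. The first term has a symbol of size $\nu_0^2$. By Lemma~\ref{sector} it belongs to
\begin{equation}\label{err1}
\Delta_\mu\bigl(\kappa\delta\theta^2\mu\mu'\K(\la,\nu_0)\bigr)\Delta_{\mu'}.
\end{equation}
Call the other terms $T_{\mu\mu'\nu}$. They vanish unless $\nu\le C\min(\mu,\mu')$, and we keep only these triples.

If a symbol depends smoothly on $\gd$, expand it in a Fourier series $\psi=\sum_je_j(\gd)\psi_j$ and set $\Op(\psi)=\sum_je_j(\gd(z))B_{\psi_j}[H]$. This amounts to evaluating $\gd$ at the output point, so it does not depend on the expansion. Let $\psi$ have width $\nu$ and size one, and put $\psi^*(\eta,y)=\overline{\psi(-\eta,y)}$. Between $\Delta_\mu$ and $\Delta_{\mu'}$, Lemmas~\ref{sector} and~\ref{comm}(2) give, with $\K=\K(\la,\nu)$,
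\begin{equation}\label{rules}
\Op(\psi)\in\kappa\delta\K,\quad[D,\Op(\psi)]-\Op(\eta\psi)\in\kappa\la\delta^2\K,\quad\Op(\psi)^*-\Op(\psi^*)\in\kappa\frac{\la\delta^2}\nu\K.
\end{equation}
Let $\Omega_\nu$ be $\varphi(y/\nu)\Omega$ multiplied by real cut-offs, even in $\eta$, that equal one on the spectrum of $H$ and near $y\perp\bar\eta$. It has width $\nu$ and size $\la^{-2}$. Define
\[
\psi^b=\Omega_\nu e^{bc}\eta_c,\qquad X_{\mu\mu'\nu}=\Delta_\mu\Op(\psi^b)D_b\Delta_{\mu'}\in\kappa\delta\frac{\mu'}\la\K,\qquad X''=\sum X_{\mu\mu'\nu}.
\]

\step{Step 3: The error.}
We have $PX_{\mu\mu'\nu}=Z_{\mu\mu'\nu}-D_a[\gd^{ac},D_c\Delta_\mu]\Op(\psi^b)D_b\Delta_{\mu'}$, where
\[
Z_{\mu\mu'\nu}=-\Delta_\mu D_aD_c\Op(\gd^{ac}\psi^b)D_b\Delta_{\mu'}.
\]
The commutator term has the form $D_aY^{ab}D_b\Delta_{\mu'}$ with $Y^{ab}\in\kappa\delta^2\K$. Hence these terms and their adjoints add up to an element of $\kappa\ell\delta^2\Y_{\hf,\hf}$.

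It remains to consider $T_{\mu\mu'\nu}+Z_{\mu\mu'\nu}+Z_{\mu'\mu\nu}^*$. By taking adjoints we may assume that $\mu\ge\mu'$, so that $\mu\sim\bar\mu$. Use~\eqref{rules} to rewrite the adjoint, and then to move all derivatives to the right of $\Op$. The errors belong to $\kappa\delta^2\bar\mu\mu\mu'\nu^{-1}\K$. What remains between $\Delta_\mu$ and $\Delta_{\mu'}$ has $\gd$ evaluated at the output point. By~\eqref{null} its symbol is
\[
\Omega_\nu\bigl\{-2|\xi\wedge\xi'|_h^2-Q(\zeta)e(\zeta',\eta)+Q(\zeta')e(\zeta,\eta)\bigr\}=-\Omega_\nu\,Q(\eta)\,e(\zeta'+\eta,\zeta').
\]
The factor $Q(\eta)$ produces expressions $\gd^{ab}(z)B_\psi[D_aD_bH]$, where $\psi$ has size $\la^{-2}$. The factor $e(\zeta'+\eta,\zeta')$ contributes $O(\mu\mu')$. By the second part of Lemma~\ref{sector} we may replace these expressions by $B_\psi[\gd^{ab}D_aD_bH]$, with an error of the same class as before. Lemma~\ref{gauge} now yields
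\begin{equation}\label{err2}
T_{\mu\mu'\nu}+Z_{\mu\mu'\nu}+Z_{\mu'\mu\nu}^*\in\kappa\mu\mu'\bigl(\delta^2\bar\mu/\nu+\la^{\beta-2}\bigr)\K(\la,\nu).
\end{equation}
Since $\nu\ge\theta(\mu\mu')^{1/2}$, the sizes in~\eqref{err1} and~\eqref{err2} are at most
\[
\kappa\bigl(\delta\theta^2+\delta^2/\theta+\la^{\beta-2}\bigr)\bar\mu(\mu\mu')^{1/2}.
\]
On low blocks $\bar\mu\sim\la$, and on diagonal blocks $\nu\ge\nu_0\sim\theta\mu$. As $\delta\theta^2=\delta^2/\theta=\delta^{5/3}$, this proves~\eqref{E}.

\step{Step 4: Bounds on $X$.}
The blocks of $X$ and of $\la^{-1}[D,X]$ have size $\kappa\delta\mu'/\la$. On low blocks, multiplying this by $(\mu/\mu')^{1/2}$ gives $O(\kappa\delta)$, and multiplying by $(\mu'/\mu)^{1/2}$ gives $O(\kappa\delta\la^{1/2})$. This proves~\eqref{X1}.

Next, $[z,X']=-v$ and $[z,X_{\mu\mu'\nu}]\in\kappa\delta\mu'(\la\nu)^{-1}\K$. Together with $\nu\ge\nu_0$ this gives the first part of~\eqref{X2}. Further, $X'+X'^*=-\operatorname{div}v=O_\la(\kappa\delta)$. On diagonal blocks, \eqref{rules} shows that
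\[
X_{\mu\mu'\nu}+X_{\mu'\mu\nu}^*+\Delta_\mu\Op\bigl(\Omega_\nu e(\eta,\eta)\bigr)\Delta_{\mu'}\in\kappa\delta^2\theta^{-1}\K.
\]
So the diagonal blocks of $X+X^*$, like the low ones, have size $\kappa\delta$. This gives the second part of~\eqref{X2}, and also $\|X+X^*\|\lesssim\kappa\ell\delta$.

Finally we estimate $\varpi X\varpi^{-1}-X$. Its low blocks are $O(\kappa\delta\la^{|r|})$. For a diagonal block $T$ of $X$, identity~\eqref{commid} gives $\|[\varpi,T]\varpi^{-1}\|\lesssim\mu^{-1}\|[D,T]\|\lesssim\kappa\delta$, and these blocks are almost orthogonal. The other blocks decay rapidly. This proves~\eqref{X3} and the last assertion.
\end{proof}

\section{Energy estimates}\label{energy}

\begin{proposition}\label{est}
Let $P$ be the operator at the end of a $\kappa$-admissible path. There is $\kappa_0>0$, depending only on $\alpha$, $\beta$, $k$ and finitely many of the constants in Definition~\ref{adm}, such that for $\kappa\le\kappa_0$
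\[
\|u\|_{1/2}\lesssim\|e^{-t}P(e^tu)\|_{-1/2},\qquad u\in H^\infty(\R^4).
\]
\end{proposition}

The usual multiplier for an estimate at this level is $M_0=-\pa_t\jb D^{-1}w^2$. Its commutator with $P$ is too large, so we transport it along the path.

\begin{lemma}\label{mult}
For small $\kappa$ there is an operator $M$ on $H^\infty$ such that
\[
\fn{M-M_0}_{-\hf,\hf}\lesssim\kappa,\qquad\fn{M^*P+PM}_{\hf,\hf}\lesssim\kappa.
\]
\end{lemma}

\begin{proof}
Let $S$ be the propagator of $\dot u=Xu$ between two points of the path, in either order. It exists on all Sobolev spaces, as the strong limit of the propagators of $\Delta_{\le\mu}X\Delta_{\le\mu}$ for $\mu\to\infty$, by the last assertion of Proposition~\ref{nf}. By~\eqref{sigma}, the right side of~\eqref{X3} is summable in $\la$. So $\varpi S\varpi^{-1}$ is uniformly bounded for the weights occurring there, and
\[
\|\Delta_\mu S\Delta_{\mu'}\|\lesssim q(\mu,\mu')^{-\hf-2\sigma}q(w_\mu,w_{\mu'})^{-1}.
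\]
By~\eqref{compose}, multiplication by $S$ or $S^*$ on either side is uniformly bounded in each of the norms $\fn\cdot_{\pm\hf,\pm\hf}$.

Define $M$ by conjugating $M_0$ with the propagator from the start of the path, so that $\dot M=[X,M]$. Then
\begin{align*}
[D,M]^{\textstyle\cdot}&=[X,[D,M]]+[[D,X],M],\\
[z,M]^{\textstyle\cdot}&=[X,[z,M]]+[[z,X],M],\\
(M+M^*)^{\textstyle\cdot}&=[X,M+M^*]-[X+X^*,M^*].
\end{align*}
Initially $[D,M_0]=M_0+M_0^*=0$, and $A_\la(M_0)\lesssim1$. Let $A$ be the supremum of $A_\la(M)$ along the path, where $\la$ is the current stage. Integrate $\dot M=[X,M]$ directly, and the three displayed equations by Duhamel's formula. Lemma~\ref{key}, \eqref{X1} and~\eqref{X2} give, at stage $\la$,
\begin{align*}
\fn{M-M_0}_{-\hf,\hf}+\fn{M-M_0}_{\hf,-\hf}&\lesssim\kappa A\sum\la'^{\,1/2-\alpha+4\sigma}\lesssim\kappa A,\\
\fn{[D,M]}_{-\hf,\hf}+\fn{M+M^*}_{-\hf,-\hf}&\lesssim\kappa A\sum\la'^{\,1-\alpha+4\sigma}\lesssim\kappa A\theta\la,\\
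\fn{[D,M]}_{\hf,-\hf}&\lesssim\kappa A\sum\la'^{\,3/2-\alpha+4\sigma}\lesssim\kappa A\la,\\
\fn{[z,M]}_{-\hf,-\hf}&\lesssim1+\kappa A\sum\la'^{\,-2\alpha/3+4\sigma}\lesssim1+\kappa A.
\end{align*}
All sums run over $\la'\le\la$. Thus $A\lesssim1+\kappa A$, and $A\lesssim1$ for small $\kappa$, provided $A$ is finite. To remove this proviso, run the argument first with $\Delta_{\le\mu}X\Delta_{\le\mu}$. These operators satisfy~\eqref{X1}--\eqref{X3} uniformly. They and their commutators with $z$ are bounded and act only on bounded frequencies, so the corresponding $A$ is finite. The resulting bounds pass to the weak limit $\mu\to\infty$. This proves the first claim.

Put $C=M^*P+PM$. From $\dot M=[X,M]$ and the definition of $E$ we obtain
\[
\dot C=-X^*C-CX+(M^*E+EM).
\]
Initially $C=\pa_a[\gd_*^{ab},M_0]\pa_b$. Since $\pa\gd_*=O_1(\kappa)$, the standard symbol calculus gives $\fn C_{\hf,\hf}\lesssim\kappa$ there. Duhamel's formula, Lemma~\ref{key} and~\eqref{E} now yield
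\[
\fn C_{\hf,\hf}\lesssim\kappa+\kappa\sum_\la\la^{4\sigma}\bigl(\la^{1-5\alpha/3}+\la^{\beta-1}\bigr)\lesssim\kappa,
\]
by~\eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{est}]
Write $P_+=e^{-t}Pe^t=P+B$, where $B=\gd^{0b}\pa_b+\pa_b\gd^{0b}+\gd^{00}$. For $\gd=\mk$ we have $B=-2\pa_t-1$.

In the norms $\|\cdot\|_{\pm1/2}$, multiplication by $G_\la$ has norm $\lesssim\kappa\la^{1/2-\alpha}$. Indeed, its norm is $O(\kappa\delta)$ for the weights $\jb{D/\la}^{\pm1/2}w$, and $\jb{\zeta/\la}\le\jb\zeta\le\la\jb{\zeta/\la}$. Multiplication by $\gd_*-\mk$ has norm at most $c_0+O(\kappa)$, as one sees by commuting it with the weight. So multiplication by $\gd-\mk$ has norm at most $c_0+O(\kappa)$.

Below, $c_1$ stands for quantities $C_0c_0+O(\kappa)$ with $C_0$ absolute. We have
\[
2\operatorname{Re}\jb{P_+u,Mu}=\jb{(M^*P+PM)u,u}+2\operatorname{Re}\jb{Bu,Mu}
\]
and $2\operatorname{Re}\jb{(-2\pa_t-1)u,M_0u}=4\|\pa_tu\|_{-1/2}^2$. Lemma~\ref{mult} and~\eqref{schur} therefore give
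\[
4\|\pa_tu\|_{-1/2}^2\le C_k\|P_+u\|_{-1/2}\|u\|_{1/2}+c_1\|u\|_{1/2}^2.
\]
For $\gd=\mk$ the symbol of $P_+$ has real part $2\zeta_0^2-\jb\zeta^2$. Comparison with this case gives
\[
\|u\|_{1/2}\le\|P_+u\|_{-3/2}+2\|\pa_tu\|_{-1/2}+c_1\|u\|_{1/2}.
\]
These two inequalities prove the claim when $c_0$ and $\kappa$ are small.
\end{proof}

\section{Auxiliary estimates}\label{aux}

\begin{proof}[Proof of Lemma~\ref{embed}]
Condition (H) is immediate. Write $\Theta(g)=\pa^2F(g)$ with $F$ smooth. Near a point $z_0$, the function $F(g)$ differs from $F(g(z_0))+F'(g(z_0))(g-g(z_0))$ by $O(|z-z_0|^{2\alpha})$. Convolve this relation with derivatives of $\rho_\eps$, and compare with the chain rule for $F(g_\eps)$. This gives, locally,
\[
r_\eps:=F(g_\eps)-F(g)*\rho_\eps=O_{1/\eps}(\eps^{2\alpha}),\qquad\Theta(g_\eps)=\Theta(g)*\rho_\eps+\pa^2r_\eps.
\]
Since $|\Delta_\la\pa^2r_\eps|\lesssim\min(\la^2\eps^{2\alpha},\eps^{2\alpha-2})\le\la^{2-2\alpha}$, conditions (i) and (iii) are equivalent. By~\eqref{LL} and $\pa g_\eps=O(\eps^{\alpha-1})$, condition (ii) is equivalent to $\Theta(g)*\rho_\eps=O(\eps^{-\beta})$. This follows from (i) by dyadic summation. It also implies (i): as $\widehat\rho\ne0$ near $0$, for small $c$ the operator $\Delta_\la$ is convolution with $\rho_{c/\la}$ followed by convolution with a rescaled Schwartz function.
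\end{proof}

A single cut-off applied to the metric would alter the light cones and destroy (E). In the next lemma we avoid this by switching off the high frequencies before the low ones.

\begin{lemma}[Localisation]\label{local}
Under the hypotheses of Theorem~\ref{main}, every point of $\Sigma$ is the centre of a ball $\mathcal B$ with the following property. For every $k$ there is $N$ such that, for small $\eps$, the operator $P_\eps|_{\mathcal B}$ extends to a smooth wave operator $\widehat P_\eps$ on $\R^4$, with uniformly bounded propagation speed, whose retarded solutions satisfy
\[
\|u\|_{H^k(\mathcal B)}\le\eps^{-N}\|\widehat P_\eps u\|_{H^k}\qquad\text{whenever }\widehat P_\eps u\in C_c^k(\mathcal B).
\]
\end{lemma}

\begin{proof}
Take the point to be $0$ and omit the index $\eps$. A linear change of coordinates that preserves the foliation and the time orientation achieves $\gd(0)=\mk$. It is bounded, with its inverse, uniformly in $\eps$. Multiply $\gd$ by a fixed cut-off equal to one near $0$, and put $\gd_{<\la}=\Delta_{\le\la/2}\gd$.

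Let $f,f'$ be components of $\gd$, and let $\la>1$. The kernel $K_\la$ of $\Delta_\la$ has integral zero, so
\begin{multline*}
\bigl(\Delta_\la(ff')-f_{<\la}\Delta_\la f'-f'_{<\la}\Delta_\la f\bigr)(z)\\
=\int K_\la(y)\bigl(f(z-y)-f_{<\la}(z)\bigr)\bigl(f'(z-y)-f'_{<\la}(z)\bigr)\,dy.
\end{multline*}
This is $O(\delta^2)$ and has spectrum in a ball of radius $O(\la)$, hence it is $O_\la(\delta^2)$. Differentiate twice. The terms in which a derivative falls on $\gd_{<\la}$ are $O_\la(\la^2\delta^2)$. So (E) gives, on a fixed neighbourhood of $0$,
\begin{equation}\label{para}
R(\gd_{<\la},D)\Delta_\la\gd=O_\la(\la^\beta).
\end{equation}

Choose cut-offs $\chi_j$ equal to one for $|z|\le r_0(1+\frac1{j+1})$ and to zero for $|z|\ge r_0(1+\frac1j)$, with $|\pa^i\chi_j|\lesssim j^{2|i|}$. For $\Lambda=2^J$ put
\begin{gather*}
\gd_0=\mk+\chi_{j_0}(\Delta_{\le2^{j_0}}\gd-\mk),\qquad G_{2^j}=\chi_j\Delta_{2^j}\gd\quad(j_0<j<J),\\
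G_\Lambda=\chi_J(\gd-\gd_{<\Lambda}).
\end{gather*}
The sum $\widehat\gd$ of these fields equals $\gd$ for $|z|\le r_0$ and $\mk$ for $|z|\ge2r_0$. All partial sums lie within $C(r_0^\alpha+2^{-\alpha j_0})$ of $\mk$. Fix $r_0$ and $j_0$, independently of $k$, so that this is at most $c_0$.

On the support of $G_\la$, the sum of the preceding fields is exactly $\gd_{<\la}$. Also, $R(\cdot,D)G_\la$ changes by $O_\la(\la^2\delta^2)$ during the stage $\la=2^j$. Commuting $\chi_j$ with $R$ or with $\widetilde\Delta_\la$ gains a factor $\la^{-1}$, up to a power of $j$. Since $\beta\ge2-2\alpha>1-\alpha$, estimate~\eqref{para} implies~\eqref{admeq} with $\kappa=1$ for $\la<\Lambda$. For the last field, moderateness allows us to choose $\Lambda\sim\eps^{-N_1}$ so that $G_\Lambda=O_\Lambda(\Lambda^{-2})$ up to the finite order required in Proposition~\ref{est}. This gives~\eqref{admeq} as well.

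Now use $\gamma z$ as the coordinate, with $\gamma$ large and dyadic, leaving the matrices unchanged. Collect $\gd_0$ and the $G_\la$ with $\la<\gamma$ into $\gd_*$. The remaining fields have frequencies $\la/\gamma$. The resulting path is $\gamma^{-\alpha}$-admissible, with constants independent of $\gamma$ and $\eps$. For $\gamma=\gamma(k)$, Proposition~\ref{est} applies. In the original coordinates it implies
\[
\|e^{-\gamma t}u\|_{H^k}\le C_k\Lambda^k\|e^{-\gamma t}\widehat Pu\|_{H^k},\qquad\widehat P=\pa_a\widehat\gd^{ab}\pa_b,
\]
whenever $e^{-\gamma t}u\in H^\infty$. A retarded solution with source in $C_c^\infty$ has this property, because it is a free wave with compactly supported data at late times. Sources in $C_c^k$ are treated by approximation.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the given point as the origin.

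\step{Step 1: Classical solutions.}
Choose a double cone $V=\{c|t|+|x|<r\}\subset\mathcal B$, where $c$ exceeds the propagation speeds in Lemma~\ref{local}. For each small $\eps$, classical theory gives a unique smooth solution of~\eqref{ivp} on $V$, for the metric $g_\eps$ and arbitrary smooth data.

\step{Step 2: Estimates.}
Let $V'\Subset V''\Subset V$ be smaller cones of the same shape. We claim that for each $m$ there are $m'$ and $N$ such that every such solution satisfies, for small $\eps$,
\begin{equation}\label{final}
\|u\|_{C^m(V')}\le\eps^{-N}\bigl(\|f\|_{C^{m'}(V'')}+\|(u_0,u_1)\|_{C^{m'}(V''\cap\Sigma)}\bigr).
\end{equation}
Let $k=m+3$, and let $\tilde u$ be the Taylor polynomial of $u$ in $t$, at $t=0$, of degree $k+2$. The equation determines its coefficients from the data through differential operators with moderate coefficients. So any fixed number of derivatives of $\tilde u$, and of $P_\eps(u-\tilde u)$, is bounded by an expression like the right side of~\eqref{final}.

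Take $\chi\in C_c^\infty(V'')$ equal to one on $V'$. The function $1_{\{t>0\}}\chi P_\eps(u-\tilde u)$ belongs to $C_c^k(\mathcal B)$. By finite speed of propagation, its retarded solution equals $u-\tilde u$ on $V'\cap\{t>0\}$. Lemma~\ref{local} and Sobolev's inequality prove~\eqref{final} there. The hypotheses are invariant under $t\mapsto-t$, so the same holds for $t<0$.

\step{Step 3: Existence.}
Choose representatives of the data and solve for each small $\eps$. By~\eqref{final}, the net of solutions is moderate. Its class solves~\eqref{ivp}.

\step{Step 4: Uniqueness.}
A representative of the difference of two solutions solves the classical problems with negligible $f$, $u_0$ and $u_1$. By~\eqref{final} it is negligible. Since~\eqref{ivp} is an equation in $\gs$, the solution is also independent of the representative of the metric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
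We use compression of characteristics, as in the example of Hurd and Sattinger~\cite{HS}. Choose $a\in(0,1)$ with $a\ge\max(\alpha,2-\beta)$, and put
\[
b_\eps(x_1)=x_1(x_1^2+\eps^2)^{(a-1)/2},\qquad g_\eps=-dt^2+\bigl(dx_1-(1-b_\eps)dt\bigr)^2+dx_2^2+dx_3^2.
\]
This net satisfies (H) with exponent $a$, hence (E) with exponent $2-a$, and $\Ric(g_\eps)=O(\eps^{a-2})$.

Suppose that~\eqref{ivp}, with $f=0$, $u_0=0$ and $u_1=1$, has a unique solution $u$ on a neighbourhood of the origin. Then $u+\pa_2u$ and $u+\pa_3u$ are also solutions, so $\pa_2u=\pa_3u=0$. The equation now factorises as
\[
\pa_t\phi=\pa_1(b\phi),\qquad\phi=\pa_tu+(2-b)\pa_1u.
\]
On the $t$-axis this reads $\phi_\eps'=\eps^{a-1}\phi_\eps$ and $\phi_\eps(0)=1$, up to negligible errors. So $|\phi_\eps(t)|\ge\hf\exp(t\eps^{a-1})$ for small $t>0$ and small $\eps$. This contradicts moderateness.
\end{proof}

\section{Conclusion}

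For metrics of H\"older exponent above $3/5$, $\gs$-hyperbolicity follows from a condition on the Ricci tensor, which the vacuum equations supply in $W^{1,p}$ for $p>10$. The logarithmic bound on the second fundamental form is then unnecessary. The condition on the curvature cannot be weakened to any $\beta>1$.

Our hypothesis (H) is stronger than the boundedness assumed in~\cite{GMS}. Discontinuous metrics that satisfy (B), such as cones, are covered by that paper and not by this one. Since both theorems are local, they may be used in different parts of the same space-time.

We have not decided the endpoint $\beta=1$, and we do not claim that $3/5$ is optimal. Without the angular loss $\theta^{-1}$ in~\eqref{err2}, the quadratic error would be $\la^{1-2\alpha}$. This suggests that Theorem~\ref{main} holds for all $\alpha>1/2$, but we have not proved it in the range $1/2<\alpha\le3/5$.

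\end{document}
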